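\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MKSB}{\cM^{\mathrm{KSB}}}
\newcommand{\MKSBA}{\cM^{\mathrm{KSBA}}}
\newcommand{\Mell}{\overline{\cM}_{1,1}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
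\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli of elliptic surfaces over rational curves via section rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bejleri, Foster, Fernandez Herrero, Inchiostro, Makarova and Zhao proved that the stack of log canonical Weierstrass fibrations of height $n\geq3$, $n\neq4$, over $\bP^1$ is open both in a KSBA and in a KSB moduli stack, and that twisted stable maps give a birational model of its KSBA compactification. We give a short proof of their theorem by computing section rings. The proof needs no minimal model program, no wall-crossing, no smoothing theorem for twisted maps and no deformation theory of singularities. It also covers the case $n=4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

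Stable surfaces of volume $v$, in the sense of Koll\'ar and Shepherd-Barron, form a proper Deligne--Mumford stack $\MKSB_v$. So do stable surface pairs $(X,cD)$, whose stack we denote by $\MKSBA_{c,v}$. It is usually hard to identify an irreducible component of either stack. In \cite{BFH}, Bejleri, Foster, Fernandez Herrero, Inchiostro, Makarova and Zhao identified infinitely many, all coming from elliptic surfaces. In this paper we derive their main theorem directly from the Weierstrass equation.

\subsubsection*{Moduli of Weierstrass fibrations}
Let $\cW_n^{\lc}$ be the stack of Weierstrass fibrations $(f\colon X\to C,S)$ with $C\cong\bP^1$, $S^2=-n$ and $X$ log canonical. It has open substacks $\cW_n^{\nod}\subset\cW_n^{\min}$, where respectively the fibers are at worst nodal and $X$ is canonical. The stack $\cW_n^{\nod}$ is also open in the stack $\cK_n$ of unpointed genus zero twisted stable maps of degree $n$ to $\Mell$.

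\begin{theorem}[= Proposition \ref{prop:Phi} + Theorems \ref{thm:Psi}, \ref{thm:irr} and \ref{thm:ext}]\label{thm:main}
Let $n\geq3$ be an integer and let $0<\epsilon<\frac{n-2}{n}$ be rational. Put $v=\frac{(n-2)^2}{n}$, $c=\frac{n-2}{n}-\epsilon$ and $v(\epsilon)=v-n\epsilon^2$.
\begin{enumerate}
\item Sending $(f\colon X\to C,S)$ to $(X,cS)$ defines an open immersion
\[\Phi_{n,\epsilon}\colon\cW_n^{\lc}\longrightarrow\MKSBA_{c,v(\epsilon)}.\]
\item Write $\cE_n\subset\cE_n^{\lc}$ for the images of $\cW_n^{\min}\subset\cW_n^{\lc}$. Contracting the section defines an open immersion
\[\Psi_n\colon\cE_n^{\lc}\longrightarrow\MKSB_v.\]
\item The stack $\cK_n$ is proper and irreducible. The restriction of $\Phi_{n,\epsilon}$ to $\cW_n^{\nod}$ extends to a birational morphism
\[\bar\Phi_{n,\epsilon}\colon\cK_n^\nu\longrightarrow\overline{\cE}_{n,\epsilon}\]
from the normalization of $\cK_n$ to the normalization of the closure of $\cE_n$.
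\end{enumerate}
Consequently the closures of the images of $\Phi_{n,\epsilon}$ and $\Psi_n$ are irreducible components, and both are birational to $\cW_n^{\lc}$ and to $\cK_n$.
\end{theorem}

For $n\neq4$ this is \cite[Theorem 1.1]{BFH}. (The formula for $v(\epsilon)$ is that of \cite[\S4.2]{BFH}; the square is missing in the introduction there.)

The proof has three ingredients. First, the surface obtained by contracting $S$ is the hypersurface
\[y^2=x^3+A(s,t)x+B(s,t)\quad\text{in}\quad\bP(1,1,2n,3n).\]
Its sheaf $\cO(1)$ is a root of the canonical sheaf, and in characteristic zero roots extend to first-order deformations. Lifting sections gives (1) and (2). Second, counting branch points shows that the boundary of $\cK_n$ is too small to contain a component. Third, the log canonical algebra of the universal surface over $\cK_n^\nu$ is a direct sum of sheaves $\pi_*(\omega_\pi^m\otimes L^l)$ coming from the universal \emph{curve}. One explicit twist by rational tails shows that these sheaves are locally free and that the algebra is finitely generated. Its $\Proj$ is the family that defines $\bar\Phi_{n,\epsilon}$.

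\begin{remark}
For $n=4$, it is asked in \cite[Remarks 1.6 and 5.6]{BFH} whether the component of $\MKSB_1$ containing the image of $\Psi_4$ is generically non-reduced. By Theorem \ref{thm:main}(2) it is smooth along that image, so it is generically reduced.
\end{remark}

\subsubsection*{Prior and related works}
In \cite{BFH}, part (2) is proved by computing the local deformations of the canonical covering stack and blowing up its inertia locus in families. The irreducibility in (3) is quoted from the smoothing theorem of Ascher and Bejleri \cite{AB23}, which uses logarithmic deformation theory. The morphism in (3) is quoted from wall-crossing \cite{AB21,Inc20,ABIP,MZ}, which rests on La Nave's flips \cite{LN} or on the minimal model program in families. We replace each of these three steps by a direct argument. The comparison of points and automorphisms in (1) and (2) is the same as in \cite{BFH}. We do not treat the combinatorial description of the boundary given in their later theorems.

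The closest earlier simplification is due to Inchiostro and Zhao \cite{IZ}. For a sufficiently small coefficient of $S$, they obtain stable limits over a discrete valuation ring by lifting a minimal model program from the base curve, using \cite{ISZ}. We also work on the base curve, but for every coefficient $c$ and over all of $\cK_n^\nu$ at once.

Several of our tools are familiar. Graded rings are a classical way to control deformations; for stable surfaces see \cite{FPR}, and especially \cite{ALS}, which treats surfaces with $p_g=1$ and minimal volume as weighted hypersurfaces. Producing a morphism of moduli stacks from an algebra that commutes with base change is the method of \cite{Has}, applied to elliptic surfaces one wall at a time in \cite{AB21,Inc20}. Twisting by tails is the device behind the contraction from stable maps to quasimaps, which goes back to \cite{Giv}. Comparing boundary strata with the expected dimension is standard for stable maps; see for instance \cite{Vak}.

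Beyond textbook material, we use the existence and basic properties of the moduli stacks \cite{Kol23,AV,Ols,AGV}, including the properness of $\cK_n$, and inversion of adjunction. These are stated where they are needed.

\subsection*{Outline of the paper}
Sections \ref{sec:prelim} and \ref{sec:ell} contain preliminaries on stable pairs and on elliptic surfaces. We prove Theorem \ref{thm:main}(1--2) in Section \ref{sec:open} and Theorem \ref{thm:main}(3) in Section \ref{sec:tsm}.

\section{Preliminaries on stable pairs}\label{sec:prelim}

The ground field $k$ is algebraically closed of characteristic zero. Schemes are essentially of finite type over $k$. The numbers $n,\epsilon,c,v$ are as in Theorem \ref{thm:main}.

\subsection{Stable families}\label{sub:families}
A projective pair $(X,\Delta)$ is \emph{stable} if it is connected and slc and $K_X+\Delta$ is ample. We use the following parts of the definitions in \cite[Chapters 4, 6 and 8]{Kol23}.

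An object of $\MKSBA_{c,v}$ over $T$ is a flat projective family of surfaces $X\to T$ with a relative Mumford divisor $D$. The fibers $(X_t,cD_t)$ are stable of volume $v$, and $\omega_{X/T}^{[m]}(mcD)$ is invertible for sufficiently divisible $m$. Here $D$ is the closure of a relative Cartier divisor on an open set with finite complement in each fiber, and $X\to T$ is smooth at the generic points of each $D_t$. Over a reduced base nothing more is required. The further conditions imposed over a non-reduced base will not be used.

An object of $\MKSB_v$ over $T$ is a flat projective family $Y\to T$ of stable surfaces of volume $v$ that satisfies \emph{Koll\'ar's condition}: every $\omega_{Y/T}^{[m]}$ is flat over $T$ and commutes with base change.

\subsection{Canonical models}
Let $X$ be normal and flat over a discrete valuation ring (DVR), with special fiber $X_0$. Let $\Delta\geq0$ be horizontal, with $K_X+\Delta$ $\bQ$-Cartier. Adjunction and its inversion \cite[\S2.1]{Kol23} state that
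\begin{equation}\label{eq:adj}
(X,\Delta+X_0)\text{ is lc near }X_0\quad\Longleftrightarrow\quad(X_0,\Delta|_{X_0})\text{ is slc}.
\end{equation}
The next lemma is standard; compare \cite[\S3.8]{KM}.

\begin{lemma}\label{lem:can}
Assume that $X$ is proper over the DVR, that $(X,\Delta+X_0)$ is lc, and that $K_X+\Delta$ is ample on the generic fiber and has a finitely generated section ring. Let $X^{\can}$ be the $\Proj$ of this ring and $\Delta^{\can}$ the transform of $\Delta$. Then, for sufficiently divisible $m$, the identification $\cO(m)=\cO(m(K_{X^{\can}}+\Delta^{\can}))$ on the generic fiber extends over $X^{\can}$. The special fiber of $(X^{\can},\Delta^{\can})$ is stable.
\end{lemma}

\begin{proof}
The scheme $X^{\can}$ is normal. Choose $m$ so that $m(K_X+\Delta)$ is Cartier and its section ring is generated in degree one, and let $H$ be the ample divisor $\cO(m)$ on $X^{\can}$. On a common resolution $p\colon W\to X$, $q\colon W\to X^{\can}$ we have
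\[p^*m(K_X+\Delta)=q^*H+G,\]
where $G\geq0$ is the fixed part. If a prime divisor $\Gamma$ is contained in $G$ or is $p$-exceptional, then $H^0(aq^*H+\Gamma)=H^0(aq^*H)$ for all $a\geq1$. Hence $q_*\cO(\Gamma)=\cO$, so $\Gamma$ is $q$-exceptional. Pushing forward gives $H=m(K_{X^{\can}}+\Delta^{\can})$. Since $G\geq0$, the discrepancies of $(X^{\can},\Delta^{\can}+X_0^{\can})$ are at least those of $(X,\Delta+X_0)$. Now apply \eqref{eq:adj}.
\end{proof}

\subsection{First-order deformations}
A first-order deformation is a deformation over $k[\delta]$, where $\delta^2=0$. We denote such deformations by primes.

\begin{lemma}\label{lem:open}
Let $F\colon\cW\to\cM$ be a morphism of algebraic stacks of finite type, with $\cW$ smooth and $\cM$ Deligne--Mumford. Suppose that $F$ is fully faithful on $k$-points, and that for each $k$-point $w$ every first-order deformation of $F(w)$ comes from one of $w$. Then $F$ is an open immersion.
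\end{lemma}

\begin{proof}
Pull back to an \'etale chart $M$ of $\cM$. The source then has trivial stabilizers, so it is a smooth algebraic space $W$. The map $W\to M$ is injective on $k$-points and surjective on tangent spaces. At any $k$-point, a minimal set of generators of the maximal ideal of $\widehat{\cO}_M$ therefore maps to part of a regular system of parameters of $\widehat{\cO}_W$. So there are no relations among these generators, and $W\to M$ is smooth. Being injective, it is \'etale and an open immersion.
\end{proof}

\begin{lemma}\label{lem:root}
Let $V'$ be a first-order deformation of a normal surface $V$, and let $a\geq1$.
\begin{enumerate}
\item If $M$ is a line bundle on $V$ and $N'$ is a line bundle on $V'$ extending $M^a$, then $M$ has an extension $M'$ with $M'^a\cong N'$.
\item Suppose that $V$ is affine and $U\subset V$ is the complement of a finite set. If $M'$ is a line bundle on $U'$ such that $M'|_U$ and $M'^a$ are trivial, then $M'$ is trivial.
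\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ is a unit on an open subset of $V$, then each lift of $h^a$ has exactly one $a$-th root lifting $h$.

For (1), choose local generators $\sigma_i$ of $M$ and lifts $\tau_i$ of $\sigma_i^a$ to $N'$. The roots of $\tau_i/\tau_j$ that lift $\sigma_i/\sigma_j$ form a cocycle, which defines $M'$.

For (2), let $\sigma$ generate $M'|_U$ and let $\tau$ generate $M'^a$. Units on $U$ extend to $V$ and lift to $V'$, so we may assume $\tau|_U=\sigma^a$. The local roots of $\tau$ that lift $\sigma$ are unique, so they glue to a generator of $M'$.
\end{proof}

\section{Elliptic surfaces}\label{sec:ell}

\subsection{Weierstrass fibrations}
We recall the Weierstrass form; see \cite{Del} and \cite[Lectures II and III]{Mir}. Let $f\colon X\to C$ be a flat proper family of integral curves of arithmetic genus one over a scheme or stack, with a section $S$ in the smooth locus. Put $L=\cO_S(-S)$, viewed on $C$. Then $\omega_{X/C}=f^*L$ and $R^1f_*\cO_X=L^{-1}$, and $X\setminus S$ has a canonical equation
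\[y^2=x^3+Ax+B,\qquad A\in H^0(L^4),\quad B\in H^0(L^6).\]
For $i=0,2,3,4,\dots$ let $w_i$ be the monomial $x^\alpha y^\beta$ with $\beta\leq1$ and $2\alpha+3\beta=i$. It has a pole of order $i$ along $S$, and
\begin{equation}\label{eq:split}
f_*\cO_X(aS)=\bigoplus_{0\leq i\leq a,\ i\neq1}L^{-i}w_i\qquad(a\geq0).
\end{equation}
The product $w_iw_j$ is $w_{i+j}$ plus terms of lower pole order. For $a\neq1$, restriction to $S$ is the projection to the summand $i=a$.

A \emph{Weierstrass fibration of height $n$} over $\bP^1$ is such a family with smooth generic fiber and $L\cong\cO(n)$. It has $\omega_X\cong f^*\cO(n-2)$. By the above, $\cW_n^{\lc}$ is an open substack of
\[\big[\big(H^0(\cO(4n))\oplus H^0(\cO(6n))\big)\big/\operatorname{Aut}(\bP^1,\cO(n))\big].\]
In particular it is smooth and irreducible, and $\cW_n^{\nod}$ is dense in it.

\subsection{Pseudo-elliptic surfaces as hypersurfaces}
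For a $k$-point $(f\colon X\to\bP^1,S)$ of $\cW_n^{\lc}$, put
\[R=k[s,t,x,y]/(y^2-x^3-A(s,t)x-B(s,t)),\qquad\deg(s,t,x,y)=(1,1,2n,3n).\]
Let $Y=\Proj R$, and let $p\in Y$ be the single point where $s=t=0$. We write $R^{(e)}=\bigoplus_{e\mid m}R_m$, keeping the original degrees.

\begin{lemma}\label{lem:Y}
With this notation, the following hold.
\begin{enumerate}
\item The surface $Y$ is obtained from $X$ by contracting $S$ to $p$.
\item For all $m$ we have $H^0(\cO_Y(m))=R_m$, $H^1(\cO_Y(m))=0$ and $\omega_Y^{[m]}\cong\cO_Y(m(n-2))$. The sheaf $\cO_Y(n)$ is invertible.
\item The surface $Y$ is stable of volume $v$, and $p$ is its only non-Gorenstein point. The pair $(X,cS)$ is stable of volume $v(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The charts $s\neq0$ and $t\neq0$ identify $Y\setminus\{p\}$ with $X\setminus S$, and $\cO_Y(1)$ there with $f^*\cO(1)$. Let $F$ be a fiber of $f$ and put $H=S+nF$. By \eqref{eq:split} the section ring of $H$ is $R^{(n)}$. The sections $x,s^{2n},t^{2n}$ of $2H$ have no common zero. This gives the contraction $\gamma\colon X\to Y$ and shows that $Y$ is normal.

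The ring $R$ is Cohen--Macaulay of dimension three. So the sheaves $\cO_Y(m)$ are reflexive and have the stated cohomology. The formula for $\omega_Y^{[m]}$ holds away from $p$, hence everywhere. At $p$ the sheaf $\cO_Y(n)$ is generated by $y/x$.

Finally,
\[\gamma^*K_Y=K_X+\tfrac{n-2}{n}S\sim_{\bQ}\tfrac{n-2}{n}H,\qquad K_X+cS\sim_{\bQ}cH+n\epsilon F.\]
Both $X$ and $S$ are smooth along $S$, and $0<c<\frac{n-2}{n}<1$. Hence $Y$ and $(X,cS)$ are lc, and $K_Y$ is not Cartier at $p$. The divisor $K_Y$ is ample by (2), and $K_X+cS$ is ample because $(\gamma,f)\colon X\to Y\times\bP^1$ is finite. The volumes follow from $H^2=n$ and $H\cdot F=1$.
\end{proof}

\section{Moduli spaces of elliptic surfaces}\label{sec:open}

\subsection{Elliptic surfaces in the KSBA moduli}
The universal surface over the smooth stack $\cW_n^{\lc}$ is relatively Gorenstein, and its section is a relative Cartier divisor. By Lemma \ref{lem:Y}(3) it defines the morphism $\Phi_{n,\epsilon}$.

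\begin{prop}\label{prop:Phi}
The morphism $\Phi_{n,\epsilon}$ is an open immersion.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:open}.

\emph{Full faithfulness.} The canonical map of $X$ is $f$ followed by the Veronese embedding of degree $n-2$. So an isomorphism of pairs induces a unique compatible isomorphism of base curves.

\emph{The section deforms.} Let $(X',cS')$ be a first-order deformation of $(X,cS)$. Since $X$ is Gorenstein, $\omega_{X'}$ is invertible. The line bundle $\cO(S')$ is defined away from finitely many points, and by \S\ref{sub:families} a positive power of it extends to a line bundle on $X'$. By Lemma \ref{lem:root}(2), $S'$ is cut out by one equation on a punctured neighborhood of each of these points. Functions extend over the punctures, so $S'$ is a relative Cartier divisor.

\emph{The fibration deforms.} By Lemma \ref{lem:root}(1), the $(n-2)$-th root $f^*\cO(1)$ of $\omega_X$ extends to $X'$. We have
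\[H^1(X,f^*\cO(1))=H^0(\bP^1,\cO(1-n))=0,\]
so the sections $s,t$ lift. They define a morphism $X'\to\bP^1_{k[\delta]}$ extending $f$, which is flat by the fiberwise criterion. The divisor $S'$ is flat over $k[\delta]$ and maps isomorphically to the base modulo $\delta$, so it is a section. We have obtained an object of $\cW_n^{\lc}$ over $k[\delta]$.
\end{proof}

\subsection{Pseudo-elliptic surfaces in the KSB moduli}
From now on we identify $\cE_n^{\lc}$ with $\cW_n^{\lc}$. To a family $g\colon X\to T$ in this stack we attach
\[Y=\Proj_T\bigoplus_{m\geq0}g_*\big(\cO_X(S)\otimes f^*L\big)^m.\]
By \eqref{eq:split}, \'etale locally on $T$ this is $\Proj R$, where $A$ and $B$ now have coefficients in $\cO_T$. The sheaves $\cO_Y(m)$ are flat over $T$ with reflexive fibers, and they commute with base change. Hence they are determined by their restrictions to the complement of $\{s=t=0\}$. It follows that $\omega_{Y/T}^{[m]}\cong\cO_Y(m(n-2))$ and that Koll\'ar's condition holds. This defines $\Psi_n$.

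\begin{theorem}\label{thm:Psi}
For every $n\geq3$, the morphism $\Psi_n$ is an open immersion.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:open} again.

\emph{Full faithfulness.} The surface $X$ is the minimal resolution of $Y$ at its only non-Gorenstein point, and $S$ is the exceptional curve. So isomorphisms of the surfaces $Y$ correspond bijectively to isomorphisms of the pairs $(X,S)$.

\emph{The graded ring deforms.} Let $Y'$ be a first-order deformation of $Y$ satisfying Koll\'ar's condition, and let $\iota\colon U'\to Y'$ be the complement of $p$. By Lemma \ref{lem:root}(1), $\cO_U(1)$ extends to a line bundle $M$ on $U'$ with $M^{n-2}\cong\omega_{U'}$. By Koll\'ar's condition, a generator of $\omega_Y^{[n]}$ at $p$ lifts to $Y'$. Thus $(M^n)^{n-2}$ is trivial on a punctured neighborhood of $p$. By Lemma \ref{lem:root}(2), so is $M^n$.

Put $e=\gcd(n,n-2)\in\{1,2\}$. Any multiple $m$ of $e$ is congruent modulo $n$ to some $a(n-2)$, and then $\iota_*M^m\cong\omega_{Y'}^{[a]}$ near $p$. Koll\'ar's condition therefore gives the surjectivity in the exact sequence
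\[0\longrightarrow\cO_Y(m)\xrightarrow{\ \delta\ }\iota_*M^m\longrightarrow\cO_Y(m)\longrightarrow0.\]
Since $H^1(\cO_Y(m))=0$, the ring
\[R'=\bigoplus_{m\geq0,\ e\mid m}H^0(U',M^m)\]
is a flat deformation of $R^{(e)}$. Also $Y'=\Proj R'$, because $\iota_*M^n$ is an ample line bundle.

\emph{The base curve deforms.} Let $\Lambda=k[s,t]^{(e)}$. We lift $\Lambda\to R^{(e)}$ to a graded homomorphism $\Lambda[\delta]\to R'$. If $e=1$, it suffices to lift $s$ and $t$. If $e=2$, then $\Lambda=k[u_0,u_1,u_2]/(q)$ with $q=u_0u_2-u_1^2$. Choose lifts $u_i'\in R'_2$ and write $q(u')=\delta h$ with $h\in R_4$. As $4<2n$, the element $h$ is a quadratic form in the $u_i$. The partial derivatives of $q$ span the linear forms, so $h=\sum\ell_i\,\partial q/\partial u_i$ with $\ell_i$ linear. The lifts $u_i'-\delta\ell_i$ then satisfy $q=0$.

\emph{The equation deforms.} Lift $x$ and $y$ to $R'$. The monomials $w_i$ form a basis of $R^{(e)}$ over $\Lambda$, so by flatness they form a basis of $R'$ over $\Lambda[\delta]$. Expanding $y^2$ in this basis presents $R'$ over $\Lambda[\delta]$ by the single homogeneous relation
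\[y^2=a_0x^3+a_1xy+a_2x^2+a_3y+a_4x+a_6,\qquad\deg a_i=ni,\]
which reduces to the equation of $Y$. Complete the square in $y$, rescale $x$, and complete the cube in $x$. These substitutions are the identity modulo $\delta$, and they bring the relation to the form $y^2=x^3+A'x+B'$. Hence $Y'$ is the image of the deformation of $(f\colon X\to\bP^1,S)$ with coefficients $(A',B')$.
\end{proof}

\section{KSBA-compactification via twisted stable maps}\label{sec:tsm}

A point of $\cK_n$ is a representable morphism $\phi\colon\cC\to\Mell$ from a twisted nodal curve of genus zero, whose coarse map $j\colon C\to\bP^1$ is stable of degree $12n$. The curve $\cC$ has stabilizers only at nodes. In a family over $T$, a node is \'etale locally of the form
\begin{equation}\label{eq:node}
\big[\{uw=\tau\}/\mu_r\big],\qquad\tau\in\cO_T,\qquad\zeta\cdot(u,w)=(\zeta u,\zeta^{-1}w);
\end{equation}
see \cite[Proposition 2.2]{Ols}. By representability, $r$ divides $12$. By \cite[Theorem 1.4.1]{AV}, $\cK_n$ is a proper Deligne--Mumford stack, and the map $\phi\mapsto j$ to the stack of stable maps to $\bP^1$ is quasi-finite. The open substack where $\cC$ is smooth is $\cW_n^{\nod}$.

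We write $(f\colon\cX\to\cC,\cS)$ for the pullback of the universal curve over $\Mell$. Its line bundle $L$ is nef of degree $n$, since $L^{12}=j^*\cO(1)$.

\subsection{Irreducibility}

\begin{theorem}\label{thm:irr}
The substack $\cW_n^{\nod}$ is dense in $\cK_n$. In particular, $\cK_n$ is irreducible.
\end{theorem}

\begin{proof}
Unpointed twisted curves of genus zero form a smooth stack of dimension $-3$ \cite{Ols}. Relative to it, the deformations of $\phi$ have tangent space $H^0(\phi^*T_{\Mell})$ and obstruction space $H^1(\phi^*T_{\Mell})$ \cite[\S4.5]{AGV}. Since $\Mell$ is the weighted projective stack with weights $4$ and $6$, we have $\phi^*T_{\Mell}=L^{10}$. There are no marked points, so Riemann--Roch \cite[Theorem 7.2.1]{AGV} gives $\chi(L^{10})=10n+1$. Hence every component of $\cK_n$ has dimension at least $10n-2$. It suffices to show that the coarse maps $j$ with singular source, of any fixed combinatorial type, depend on fewer than $10n-2$ parameters.

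Let $C_1,\dots,C_N$ be the components on which $j$ is not constant, and let $12d_i$ be the degree of $j|_{C_i}$. Let $Q$ range over the connected components of the union of the nodes and the contracted components. Let $a_Q\geq2$ be the number of $C_i$ meeting $Q$. As $C$ is a tree,
\[\sum_Q(a_Q-1)=N-1.\]
Call $Q$ \emph{special} if $j(Q)\in\{0,1728\}$.

Away from the nodes, the ramification indices of $j$ are divisible by $3$ over $0$ and by $2$ over $1728$. Let $h_i$ be the number of nodes on $C_i$ over these two values. Then $C_i$ has at most $4d_i+6d_i+h_i$ points over $\{0,1728\}$, and strictly fewer if $h_i>0$. By Riemann--Hurwitz, $j|_{C_i}$ has at most $10d_i+h_i-2$ other branch points, again strictly fewer if $h_i>0$. A cover of given degree is determined by its branch points up to finitely many choices. So the covers $j|_{C_i}$ together depend on at most
\[10n-2N+\sum_{Q\text{ special}}a_Q\]
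parameters, and on strictly fewer if some $Q$ is special.

The value $j(Q)$ contributes one parameter if $Q$ is not special and none otherwise. It determines the points where $Q$ is attached to the $C_i$, up to finitely many choices. Finally, $Q$ is a point or a stable $a_Q$-pointed rational curve, so it has at most $a_Q-2$ moduli. The total is at most
\[10n-2N+\sum_{Q\text{ special}}2(a_Q-1)+\sum_{Q\text{ not special}}(a_Q-1)=10n-2-\sum_{Q\text{ not special}}(a_Q-1),\]
with strict inequality if some $Q$ is special. There is at least one $Q$, so the total is less than $10n-2$.
\end{proof}

\subsection{Section rings on twisted curves}

\begin{defn}
A scheme $T$ over $\cK_n$ is \emph{admissible} if it is normal and integral and its generic point maps to $\cW_n^{\nod}$. If $\pi\colon\cC\to T$ is the corresponding twisted curve, we put
\[N_{m,l}=\omega_\pi^m\otimes L^l,\qquad V_{m,l}=\pi_*N_{m,l}\]
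for $(m,l)$ in the monoid $\Sigma=\{(m,l)\in\bZ_{\geq0}^2:(1-c)m\leq l\leq m\}$.
\end{defn}

\begin{prop}\label{prop:curve}
For admissible $T$, the sheaves $V_{m,l}$ are locally free and commute with base change to any admissible $T$-scheme. The $\cO_T$-algebra $\bigoplus_\Sigma V_{m,l}$ is finitely generated.
\end{prop}

The bundle $N_{m,l}$ can have negative degree on components of a fiber. We prove the proposition by subtracting an explicit fixed part.

Each node splits a geometric fiber of $\pi$ into two connected subcurves $Z$ and $Z^-$, which we call \emph{tails}. Put $d_Z=\deg L|_Z$, so that $d_Z+d_{Z^-}=n$. Let $r_Z$ be the order of the stabilizer of the node. We measure orders of vanishing along a branch of this node in $\frac1{r_Z}\bZ$. The degree of a line bundle on a component is then the sum of the orders of a nonzero rational section. By \eqref{eq:node}, the orders along the two branches of any node add up to an integer. Summing over the components of $Z$, we find for any line bundle $M$ that
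\begin{equation}\label{eq:age}
\text{orders of rational sections of $M$ along $Z$ at $Z\cap Z^-$ lie in }\deg M|_Z+\bZ.
\end{equation}
In particular $r_Zd_Z\in\bZ$.

\begin{construction}\label{con:twist}
Replace $T$ by a small \'etale neighborhood of a given point. Then every node of every fiber lies in one of finitely many families of nodes \eqref{eq:node}. For each of them, the preimage of $\{\tau=0\}$ is the union of two families of tails $\cZ$ and $\cZ^-$, on which $L$ has constant degree. The substack $\cZ$ is cut out by $u$ or $w$ near the node and by $\tau$ near its other points. Since $\tau\neq0$, it is an effective Cartier divisor.

On a fiber over $\{\tau=0\}$, the divisor $r_Z\cZ$ has degree $1$ on the component of $Z^-$ through the node and degree $0$ on the other components of $Z^-$. As $\cZ+\cZ^-$ is principal, it has degree $-1$ on the component of $Z$ through the node and degree $0$ on the others. So it has degree $-1$ on $Z$, degree $1$ on $Z^-$, and degree $0$ on \emph{every other tail}. We define
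\[E_{m,l}=\sum_{\cZ}\max\{0,\,m-ld_Z\}\,r_Z\cZ,\qquad P_{m,l}=N_{m,l}(-E_{m,l}),\]
where the sum runs over both tails of every node. The construction is compatible with admissible base change.
\end{construction}

\begin{lemma}\label{lem:twist}
For $(m,l)\in\Sigma$, the bundle $P=P_{m,l}$ is nef and has $H^1=0$ on every geometric fiber. Moreover $\pi_*P=V_{m,l}$.
\end{lemma}

\begin{proof}
The case $m=l=0$ is clear, so let $m\geq1$. The total degree of $P$ on a fiber is the integer $\rho=ln-2m$, which is positive because $1-c>\frac2n$. The bundle $N_{m,l}$ has degree $ld_Z-m$ on a tail $Z$. By Construction \ref{con:twist}, the degree $\rho_Z$ of $P$ on $Z$ is this number truncated to the interval $[0,\rho]$:
\[\rho_Z=\min\big\{\rho,\ \max\{0,\,ld_Z-m\}\big\}.\]
We claim that pairwise disjoint tails $Z_1,\dots,Z_a$ satisfy
\begin{equation}\label{eq:key}
\sum\rho_{Z_i}\leq\rho\qquad\text{and}\qquad\sum\lceil\rho_{Z_i}\rceil\leq\rho+1.
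\end{equation}
Discard the tails with $\rho_{Z_i}=0$. The claim is clear if at most one remains. Otherwise $a\geq2$, $\rho_{Z_i}\leq ld_{Z_i}-m$ and $\sum d_{Z_i}\leq n$. Hence $\sum\rho_{Z_i}\leq ln-am\leq\rho$ and $\sum\lceil\rho_{Z_i}\rceil<ln-a(m-1)\leq\rho+2$, as claimed.

\emph{Nefness.} The closure of the complement of a connected subcurve $W$ is a disjoint union of tails $Z_1,\dots,Z_a$. So $\deg P|_W=\rho-\sum\rho_{Z_i}\geq0$.

\emph{Vanishing.} By Serre duality we must rule out a nonzero section $\sigma$ of $\omega\otimes P^{-1}$ on a fiber. Let $W$ be a connected component of the union of the components on which $\sigma\not\equiv0$, and let $Z_1,\dots,Z_a$ be as above. Then $\sigma|_W$ vanishes at $W\cap Z_i$. By \eqref{eq:age} for $Z_i^-$, its order there is congruent to $\rho_{Z_i}$ modulo $\bZ$. Being positive, this order is at least $\rho_{Z_i}+1-\lceil\rho_{Z_i}\rceil$. Therefore
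\[a-2-\rho+\sum\rho_{Z_i}=\deg(\omega\otimes P^{-1})|_W\geq\sum\big(\rho_{Z_i}+1-\lceil\rho_{Z_i}\rceil\big).\]
This says that $\sum\lceil\rho_{Z_i}\rceil\geq\rho+2$, contrary to \eqref{eq:key}.

\emph{No sections are lost.} By the vanishing, $\pi_*P$ is locally free. It is contained in the torsion-free sheaf $V_{m,l}$, and they agree generically. As $T$ is normal, we may assume that $T$ is the spectrum of a DVR. If the two modules differ, some section $\sigma$ of $P$ is divisible by the uniformizer in $V_{m,l}$ but not in $\pi_*P$. On the special fiber, $\sigma$ is then nonzero but vanishes outside $E_{m,l}$.

The tails occurring in $E_{m,l}$ have $d_Z<m/l<n/2$. No two of them cover the fiber, so any two are nested or disjoint. If $Z$ is a maximal one, it follows that $\sigma$ vanishes at $Z\cap Z^-$. But $P$ is nef and $\rho_Z=0$, so $P$ has degree zero on each component of the connected curve $Z$. Hence $\sigma|_Z=0$. So $\sigma$ vanishes on the whole fiber, a contradiction.
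\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
The statements are \'etale local, so let $T$ be affine and as in Construction \ref{con:twist}. The first statement follows from Lemma \ref{lem:twist} by cohomology and base change.

The finitely many lines $m=ld_Z$ cut $\Sigma$ into finitely generated monoids, on each of which $E_{m,l}$ is additive in $(m,l)$. It suffices to prove finite generation over one such monoid. Let $P_1,\dots,P_h$ be the bundles attached to its generators. The algebra in question is a quotient of the ring of global functions on
\[\mathcal{V}=\Spec_{\cC}\bigoplus_{a_1,\dots,a_h\geq0}P_1^{a_1}\otimes\dots\otimes P_h^{a_h}.\]
Each $P_i^{12}$ descends to the coarse curve. It is nef on fibers that are nodal of genus zero, so it is globally generated. Finitely many generating sections of these bundles define a finite morphism $\mathcal{V}\to\cC\times\mathbb{A}^q$. Thus $\mathcal{V}$ is proper over $\mathbb{A}^q_T$, and its ring of functions is finite over a polynomial ring over $\cO_T$.
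\end{proof}

\subsection{From twisted stable maps to stable pairs}

\begin{theorem}\label{thm:ext}
The restriction of $\Phi_{n,\epsilon}$ to $\cW_n^{\nod}$ extends to a birational morphism $\bar\Phi_{n,\epsilon}\colon\cK_n^\nu\to\overline{\cE}_{n,\epsilon}$.
\end{theorem}

\begin{proof}
Fix a positive integer $b$ with $bc\in\bZ_{\geq2}$, and let $T$ be admissible.

\emph{The family.} We have $\omega_{\cX/T}=f^*(\omega_\pi\otimes L)$. By \eqref{eq:split}, the log canonical algebra of $(\cX,c\cS)$ over $T$ is
\[\cR=\bigoplus_{m\geq0,\ b\mid m}(\pi f)_*\,\omega_{\cX/T}^m(mc\cS)=\bigoplus_{m\geq0,\ b\mid m}\ \bigoplus_{0\leq i\leq mc,\ i\neq1}V_{m,m-i}\,w_i.\]
Filter $\cR$ by the pole order $i$. The associated graded algebra is a subalgebra of $\bigoplus_\Sigma V_{m,l}$ containing the $b$-th power of every homogeneous element. It is finitely generated by Proposition \ref{prop:curve} and the Artin--Tate lemma. Hence so is $\cR$. Restriction to $\cS$ is the surjection from $\cR$ onto its summands with $i=mc$. Put
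\[X^{\can}=\Proj_T\cR\ \supset\ S^{\can}=\Proj_T\bigoplus_{m\geq0,\ b\mid m}V_{m,(1-c)m}.\]
By Proposition \ref{prop:curve}, both are flat and projective over $T$ and commute with admissible base change. Over $\cW_n^{\nod}$ they are $\cX$ and $\cS$, by Lemma \ref{lem:Y}(3). By flatness, $S^{\can}$ is the closure of its generic fiber.

\emph{The fibers are stable.} The local ring of any non-generic point of $T$ is dominated by a DVR with the same fraction field, for instance one taken from a normalized blow-up. So we may assume that $T$ is the spectrum of a DVR.

The special fiber $\cX_0$ is a family of nodal curves over a nodal curve. It is therefore Gorenstein, and it is nodal in codimension one. Consider its normalization, with the conductor and the section as boundary. \'Etale locally this is a smooth surface with a normal crossing divisor, or a surface $\{\xi\eta=u^a\}$ with boundary $\{u=0\}$ or empty. These pairs are toric, so $(\cX_0,\cS_0)$ is slc (as is well known; see \cite{AB19}). By \eqref{eq:adj}, the pair $(\cX,c\cS+\cX_0)$ is lc.

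The map from $\cX$ to its coarse space $X$ is locally a finite quotient. It is an isomorphism away from the fibers over the nodes of $\cC_0$, which have codimension two. So $(X,cS+X_0)$ is lc \cite[Proposition 5.20]{KM}, and it has the same algebra $\cR$. By Lemma \ref{lem:can}, the special fiber of $(X^{\can},cS^{\can})$ is stable.

\emph{The family is stable.} Let $T$ again be any admissible scheme. An slc surface is smooth at the generic points of its boundary. So the flat subscheme $S^{\can}$ is a relative Cartier divisor at the generic points of its fibers, and hence a relative Mumford divisor. The scheme $X^{\can}$ is normal, since it is flat over a normal base with reduced $S_2$ fibers and normal generic fiber.

For sufficiently divisible $m$, the sheaf $\cO(m)$ on $X^{\can}$ is invertible and agrees with $\omega^{[m]}_{X^{\can}/T}(mcS^{\can})$ on the generic fiber. By Lemma \ref{lem:can}, this identification extends over the codimension one points of $T$. It thus holds in codimension one on $X^{\can}$, and so everywhere. Hence $(X^{\can},cS^{\can})\to T$ is a stable family. Its volume is that of the generic fiber, namely $v(\epsilon)$.

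\emph{Conclusion.} By Theorem \ref{thm:irr}, connected \'etale charts of $\cK_n^\nu$ are admissible. The families above glue to a morphism $\cK_n^\nu\to\MKSBA_{c,v(\epsilon)}$. On the dense open substack $\cW_n^{\nod}$ it is the open immersion $\Phi_{n,\epsilon}$. So it maps $\cK_n^\nu$ birationally onto the closure of $\cE_n$. Since $\cK_n^\nu$ is normal, it factors through $\overline{\cE}_{n,\epsilon}$.
\end{proof}

The last assertion of Theorem \ref{thm:main} follows as well. The closure of an irreducible open substack is an irreducible component, and each of the four stacks named there contains $\cW_n^{\nod}$ as a dense open substack.

\begin{thebibliography}{BFH+24}

\bibitem[AGV08]{AGV} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008).

\bibitem[AV02]{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002).

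\bibitem[ALS25]{ALS} V. Alexeev, W. Liu and M. Sch\"utt, \emph{On the moduli space of stable surfaces with $p_g=1$ realizing the minimal volume}, arXiv:2510.17678.

\bibitem[AB19]{AB19} K. Ascher and D. Bejleri, \emph{Moduli of fibered surface pairs from twisted stable maps}, Math. Ann. \textbf{374} (2019).

\bibitem[AB21]{AB21} K. Ascher and D. Bejleri, \emph{Moduli of weighted stable elliptic surfaces and invariance of log plurigenera}, with an appendix by G. Inchiostro, Proc. Lond. Math. Soc. \textbf{122} (2021).

\bibitem[AB23]{AB23} K. Ascher and D. Bejleri, \emph{Smoothability of relative stable maps to stacky curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023).

\bibitem[ABIP23]{ABIP} K. Ascher, D. Bejleri, G. Inchiostro and Zs. Patakfalvi, \emph{Wall crossing for moduli of stable log pairs}, Ann. of Math. \textbf{198} (2023).

\bibitem[BFH+24]{BFH} D. Bejleri, J. Foster, A. Fernandez Herrero, G. Inchiostro, S. Makarova and J. Zhao, \emph{Moduli of elliptic surfaces of Kodaira dimension one fibered over rational curves}, arXiv:2407.05539.

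\bibitem[Del75]{Del} P. Deligne, \emph{Courbes elliptiques: formulaire (d'apr\`es J. Tate)}, Lecture Notes in Math. \textbf{476}, Springer, 1975.

\bibitem[FPR15]{FPR} M. Franciosi, R. Pardini and S. Rollenske, \emph{Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$}, arXiv:1511.03238.

\bibitem[Giv96]{Giv} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996).

\bibitem[Has03]{Has} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem[Inc20]{Inc20} G. Inchiostro, \emph{Moduli of Weierstrass fibrations with marked section}, Adv. Math. \textbf{375} (2020).

\bibitem[ISZ25]{ISZ} G. Inchiostro, R. Svaldi and J. Zhao, \emph{Moduli of surfaces fibered in log Calabi--Yau pairs}, arXiv:2509.14145.

\bibitem[IZ25]{IZ} G. Inchiostro and J. Zhao, \emph{Moduli of surfaces fibered in (log) Calabi--Yau pairs II: elliptic surfaces}, arXiv:2512.24017.

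\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LN02]{LN} G. La Nave, \emph{Explicit stable models of elliptic surfaces with sections}, arXiv:math/0205035.

\bibitem[MZ23]{MZ} F. Meng and Z. Zhuang, \emph{MMP for locally stable families and wall crossing for moduli of stable pairs}, preprint, 2023.

\bibitem[Mir89]{Mir} R. Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[Ols07]{Ols} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. \textbf{143} (2007).

\bibitem[Vak00]{Vak} R. Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529} (2000).

\end{thebibliography}

\end{document}
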